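\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\ten}{\otimes}

\begin{document}
\begin{frontmatter}

\title{Spectral sequence operations converge at every prime, with optimal filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $X$ be a cosimplicial $E_n$-space, $2\le n\le\infty$. We define operations in the mod $p$ homology spectral sequence of $X$ and prove that they converge to the Dyer--Lashof--Cohen operations on $H_*(\Tot X)$. This was known for $p=2$ and $n\ge 3$. We then find the best possible filtration estimate for every power operation, in any number of variables. It is read off from the expansion of the operation in Cohen's basis, and a single example attains it for all operations at once.
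\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix a prime $p$ and $2\le n\le\infty$, and take homology with coefficients in $\F$. A cosimplicial $E_n$-space $X$ has a spectral sequence with $E^2_{s,t}=\pi^sH_t(X)$. Bousfield \cite{bousfield} relates it to $H_*(\Tot X)$ by a decreasing filtration and monomorphisms
\[ \iota:(F^s/F^{s+1})H_{t-s}(\Tot X)\hookrightarrow E^\infty_{s,t}. \]
We say that $a\in E^\infty_{s,t}$ \emph{detects} $x$ if $x\in F^s$ and $\iota(x)=a$; we allow $a=0$.

The homology of $\Tot X$ has a product, a Browder bracket, and operations $Q_i:H_d\to H_{pd+i}$. In this indexing the odd primary operations $\beta Q^m$ and Cohen's top operations are among the $Q_i$ (section~\ref{S:ops}). Put
\[ f_i(s)=\max(s,\,ps-i). \]
For $p=2$ and $n=\infty$, Hackney \cite{h2} proved that $Q_i$ carries $F^s$ into $F^{f_i(s)}$ and agrees with an operation on $E^\infty$. He treated $p=2$ and $3\le n<\infty$ in \cite{h3}. Our first theorem removes the restrictions on $p$ and $n$.

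\begin{thm}\label{T:conv}
Let $X$ be a cosimplicial $E_n$-space. The operations of section~\ref{S:sso} act on $E^\infty(X)$. Suppose that $a\in E^\infty_{s,t}$ detects $x$ and that $a'\in E^\infty_{s',t'}$ detects $x'$. Then $Q_ix$ lies in $F^{f_i(s)}$ and is detected by $Q_ia$. The classes $xx'$ and $[x,x']$ lie in $F^{s+s'}$ and are detected by $aa'$ and $[a,a']$.
\end{thm}

Iterating these estimates does not always give the right answer for a composite. Take $p=2$, $n=\infty$ and $x\in F^2$. Iteration puts $Q_4Q_1x$ in $F^3$, but the Adem relation $Q_4Q_1x=(Q_3x)^2$ puts it in $F^4$. Our second theorem gives the exact answer for every operation.

A \emph{power operation} in variables $x_1,\dots,x_k$ of degrees $d_1,\dots,d_k$ is a homogeneous class $\theta$ in the homology of the free $E_n$-algebra on these variables. This homology has a basis of \emph{Cohen monomials}, which are products of classes $Q_{i_1}\cdots Q_{i_c}\lambda$ with $\lambda$ a basic Lie word and $0<i_1\le\dots\le i_c$. Given $s_1,\dots,s_k\ge0$, define $v$ on Cohen monomials by $v(1)=0$ and
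\begin{equation}\label{E:v}
v(x_\alpha)=s_\alpha,\qquad v(yz)=v([y,z])=v(y)+v(z),\qquad v(Q_iy)=f_i(v(y)).
\end{equation}
For $\theta\ne0$, let $v(\theta)$ be the least value of $v$ on the monomials occurring in $\theta$. Let $\bar\theta$ be the sum of the terms of $\theta$ with this least value.

\begin{thm}\label{T:sharp}
Fix $d_\alpha\ge0$ and $s_\alpha\ge 0$ for $1\le\alpha\le k$.
\begin{enumerate}
\item[(a)] Let $X$ be a cosimplicial $E_n$-space, and let $a_\alpha\in E^\infty_{s_\alpha,s_\alpha+d_\alpha}$ detect $x_\alpha$. For every power operation $\theta\neq0$, the class $\theta(x_1,\dots,x_k)$ lies in $F^{v(\theta)}$ and is detected by $\bar\theta(a_1,\dots,a_k)$.
\item[(b)] There are a cosimplicial $E_n$-space $X$ and classes $x_\alpha\in F^{s_\alpha}H_{d_\alpha}(\Tot X)$ such that
\[ \theta(x_1,\dots,x_k)\notin F^{v(\theta)+1}\qquad\text{for every }\theta\neq 0. \]
If all $d_\alpha>0$, then $X$ can be taken to be a cosimplicial $n$-fold loop space.
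\end{enumerate}
\end{thm}

Neither theorem assumes that the spectral sequence converges. Both follow from statements about cosimplicial $E_n$-algebras in chain complexes, with classes of any degree (section~\ref{S:main}). In section~\ref{S:other} we also find the optimal estimate for $E_\infty$ operations of weight $p$ in generalized homology.

The mod 2 operations in this spectral sequence are due to Turner \cite{turner}, who also sketched a proof of their convergence. Hackney reconstructed them in \cite{h1} from the universal examples of Bousfield and Kan \cite{bk}, and we follow him in using these examples. His calculations show that the estimate for a single $Q_i$ is sharp when $p=2$. Vertical operations in Eilenberg--Moore spectral sequences go back to Ligaard--Madsen \cite{lm} and Bahri \cite{bahri}. Related results are those of Sawka \cite{sawka} on odd primary Steenrod operations in first quadrant spectral sequences, Bruner \cite[Ch.~IV]{bmms} on the Adams spectral sequence, and Balderrama \cite{balderrama} on total power operations in homotopy limit spectral sequences. We know of no earlier determination of the filtration of a general power operation, even for $p=2$ and $n=\infty$.

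\subsection{Totalization and the abutment}

A \emph{complex} is an object of the derived $\infty$-category of $\F$, and all limits and colimits are homotopy invariant. For a cosimplicial complex $A$, let $\Tot A$ and $\Tot_qA$ be its limits over $\Delta$ and $\Delta_{\le q}$. Let $F^sA$ be the fibre of $\Tot A\to\Tot_{s-1}A$. Then
\[ F^sA/F^{s+1}A\simeq\Omega^sN^sA, \]
where the conormalization $N^sA$ is the fibre of the matching map out of $A^s$. We identify $E^1_{s,t}$ with $H_tN^sA=N^sH_tA$ by $s$-fold suspension, and call $s$ the column and $t$ the row. The differentials are $d^r:E^r_{s,t}\to E^r_{s+r,t+r-1}$. Our $F^s$ and $E^r_{s,t}$ are written $F^{-s}$ and $E^r_{-s,t}$ in \cite{h2}.

Write $E^r=\ZZ^r/\BB^r$ with $\BB^r\subset\ZZ^r\subset E^2$, and $E^\infty=\bigcap\ZZ^r/\bigcup\BB^r$. The image of $H_*F^sA$ in $H_*\Tot A$ is $F^sH_*\Tot A$. A class in $H_{t-s}F^sA$ determines a permanent cycle in $E^2_{s,t}$, its \emph{leading term}. Taking leading terms induces $\iota$.

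The chains functor $S_*$ is symmetric monoidal. So for a cosimplicial $E_n$-space $X$ the canonical map
\begin{equation}\label{E:compare} S_*\Tot X\to\Tot S_*X \end{equation}
is a map of $E_n$-algebras. Bousfield's filtration and abutment map are pulled back along it. The strict totalization used in \cite{h2} maps to the homotopy limit as an $E_n$-space, so our results apply to it too.

\subsection{Dyer--Lashof--Cohen operations}\label{S:ops}

Put $\tau=(n-1)(p-1)$, and let $x$ be a homology class of degree $d$ in an $E_n$-algebra, possibly nonunital. For $0\le i\le\tau$ set
\[ Q_ix=\begin{cases}Q^{d+i}x& p=2,\\ \beta^\epsilon Q^mx& p\text{ odd},\ i=(2m-d)(p-1)-\epsilon,\ \epsilon\in\{0,1\}.\end{cases} \]
For odd $p$ and $2m-d=n-1$, these symbols mean Cohen's operations $\xi$ and $\zeta$. For $p=2$ put $\epsilon=0$. We write $Q_ix$ only when it is defined, and read it as zero for $i<0$.

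The free $E_n$-algebra on a complex $Y$ is
\[ \PP(Y)=\bigoplus_{\ell\ge0}D_\ell Y,\qquad D_\ell Y=\big(S_*E_n(\ell)\ten Y^{\ten\ell}\big)_{h\Sigma_\ell}, \]
and $\ell$ is the \emph{weight}. We use the following facts from \cite{may} and \cite[I.1, I.4, III.1, III.3]{clm}. They are statements about extended powers of wedges of spheres, so they apply to algebras in complexes; compare \cite[\S16]{gkrw}.

\begin{enumerate}
\item[(O1)] $Q_0x=x^p$, and $Q_i$ is linear for $i<\tau$. For finite $n$, the operation $\xi=Q_\tau$ is a restriction for the bracket. In particular, $\xi$ commutes with scalars, $[\xi x,y]=\pm\operatorname{ad}(x)^py$, and $\xi(x+y)-\xi x-\xi y$ is a sum of $p$-fold brackets in $x$ and $y$. If the structure extends to an $E_\infty$-structure, then the bracket vanishes and the two definitions of $Q_i$ agree.

\item[(O2)] Let $B$ be a nonunital $E_n$-algebra and $\Omega B$ its loop object among such algebras. The suspension $\sigma:H_d\Omega B\cong H_{d+1}B$ satisfies $\sigma Q_i=(-1)^\epsilon Q_{i-(p-1)}\sigma$.

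\item[(O3)] Let $n=\infty$. By the Cartan formula, $Q_i(yz)$ is a linear combination of the $Q_ay\cdot Q_bz$ with $a+b=i$. The Adem relations hold; they are recalled in Lemma~\ref{L:straighten}. The structure map $(B^{\ten p})_{hC_p}\to B$ takes the standard class $e_i\ten y^{\ten p}$ to a multiple of $Q_iy$, or to zero if $Q_iy$ is not defined.

\item[(O4)] Let $V=H_*Y$, and let $R(V)\subset H_*\PP(Y)$ be generated by $V$ under the bracket and $\xi$. For finite $n$, it is the free restricted Lie algebra on $V$, with degrees shifted by $n-1$. For $n=\infty$ it is $V$. Then $H_*\PP(Y)$ is the free graded commutative algebra (polynomial if $p=2$) on
\[ \bigoplus_JQ_JR(V),\qquad Q_J=Q_{j_1}\cdots Q_{j_c},\quad 0<j_1\le\dots\le j_c<\tau,\quad c\ge0, \]
and each $Q_J$ is injective on the part of $R(V)$ where it is defined.
\end{enumerate}

Suppose that $V$ has basis $x_1,\dots,x_k$. For finite $n$, fix a Hall set $\HH$ of basic products in these letters. Let $\Lambda$ consist of the $w\in\HH$ and, if $p$ is odd, the $[w,w]$ with $|w|+n-1$ odd. The classes $\xi^r\lambda$ with $\lambda\in\Lambda$ form a basis of $R(V)$. For $n=\infty$ put $\Lambda=\{x_1,\dots,x_k\}$. The Cohen monomials are the nonzero monomials, in a fixed order, in the generators
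\[ Q_{i_1}\cdots Q_{i_c}\lambda,\qquad \lambda\in\Lambda,\quad 0<i_1\le\dots\le i_c\le\tau. \]

\subsection{Bousfield--Kan universal examples}

For $s\geq0$ and $d\in\mathbb Z$ put
\[ U(d,s)=\Sigma^d\widetilde S_*(\Delta^\bullet/\sk_{s-1}\Delta^\bullet), \]
where $\Delta^\bullet/\emptyset=\Delta^\bullet_+$. Homotopy classes of maps $U(d,s)\to A$ are the same as elements of $H_dF^sA$.

The $E^1$ page of $U(d,s)$ is a single copy of $\F$, in column $s$ and row $t=d+s$ \cite[\S5]{bk}, \cite[\S2]{h1}. Hence
\[ U(d,s)\simeq\Sigma^tK_s, \]
where $K_s$ is the cosimplicial vector space of reduced cochains on $\Delta^s/\partial\Delta^s$. Thus $K_s^q$ consists of the functions on the set of ordered surjections $[q]\to[s]$. The identity map of $U(d,s)$ gives a generator $u$ of $H_*\Tot U(d,s)$. It has filtration exactly $s$, and we write $\bar u$ for its leading term.

\subsection{Spectral sequence operations}\label{S:sso}

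Let $A$ be a cosimplicial $E_n$-algebra. Then $H_*A$ is a cosimplicial graded commutative algebra. Regard it as a cosimplicial $E_\infty$-algebra with zero differential, so that
\[ H_d\Tot(H_*A)=\prod_sE^2_{s,s+d}(A). \]
This gives $E^2(A)$ a product and linear Dyer--Lashof operations, which we denote by
\[ P_i:E^2_{s,t}\to E^2_{ps-i,\,pt}. \]
Up to indexing and normalization, these are the Steenrod operations of a cosimplicial commutative algebra; for $p=2$ we have $P_i=Sq^{s-i}$. Totalizing the levelwise bracket $\Sigma^{n-1}H_*A\ten H_*A\to H_*A$ gives a bracket on $E^2(A)$, with the sign conventions used on $H_*\Tot A$.

\begin{defn}
Let $a\in E^2_{s,t}(A)$, and suppose that $Q_i$ is defined in degree $d=t-s$.
\begin{itemize}
\item If $i<(p-1)s$, put $Q_ia=P_ia$. This operation is \emph{horizontal}.
\item If $i\ge(p-1)s$, let $Q_i$ be the map induced on $\pi^s$ by the levelwise operation $(-1)^{\epsilon s}Q_{i-(p-1)s}$ on $H_tA$. This operation is \emph{vertical}.
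\end{itemize}
\end{defn}

In both cases $Q_ia$ has total degree $pd+i$ and lies in column $f_i(s)$. The operation is linear unless $s=0$ and $i=\tau$. In that case it is still defined, since a map of cosimplicial sets induces a map on $\pi^0$.

\section{Main Theorems and Outline of Proof}\label{S:main}

\begin{thm}\label{T:algconv}
Let $A$ be a cosimplicial $E_n$-algebra, and put $v=f_i(s)$.
\begin{enumerate}
\item[(a)] Suppose that $x\in H_*\Tot A$ has a lift to $F^sA$ with leading term $a$. Then $Q_ix$ has a lift to $F^vA$ with leading term $Q_ia$. The same holds for products and brackets, with filtrations added.
\item[(b)] In column $s$ and for $r\geq 2$, the operation $Q_i$ carries $\ZZ^r$ into $\ZZ^r$ and $\BB^r$ into $\BB^{r'}$, where
\[ r'=\min\big(r+v-s,\ p(r-2)+2\big). \]
The operations $Q_i$, the product and the bracket all act on $E^\infty$.
\end{enumerate}
\end{thm}

For a cosimplicial complex $Y$, put $W(Y)=H_*\PP(\Tot Y)$. Filter it by pulling back along $\PP(\Tot Y)\to\Tot\PP(Y)$.

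\begin{thm}\label{T:free}
Let $Y=\bigoplus_{\alpha=1}^kU(d_\alpha,s_\alpha)$, and write $x_\alpha$ for the generator of the $\alpha$th summand. Then $F^qW(Y)$ is the span $G^q$ of the Cohen monomials $b$ with $v(b)\ge q$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{T:conv} and~\ref{T:sharp}]
Theorem~\ref{T:conv} is Theorem~\ref{T:algconv} for $A=S_*X$, pulled back along \eqref{E:compare}. By induction on the length of a monomial $b$, it shows that $b(x_1,\dots,x_k)$ lies in $F^{v(b)}$ and is detected by $b(a_1,\dots,a_k)$. Summing gives Theorem~\ref{T:sharp}(a).

For (b), let $X$ be the levelwise free $E_n$-space on the pointed cosimplicial space
\[ Z=\bigvee_\alpha S^{d_\alpha}\wedge(\Delta^\bullet/\sk_{s_\alpha-1}\Delta^\bullet). \]
Then $S_*X\simeq\PP(\widetilde S_*Z)=\PP(Y)$, with $Y$ as in Theorem~\ref{T:free}. The maps $S^{d_\alpha}\wedge\Delta^\bullet_+\to Z\to X$ give maps $S^{d_\alpha}\to\Tot X$. Let $x_\alpha$ be the image of the reduced fundamental class. The map \eqref{E:compare} takes $\theta(x_1,\dots,x_k)$ to the image of $\theta\in W(Y)$, whose filtration is exactly $v(\theta)$ by Theorem~\ref{T:free}. If all $d_\alpha>0$, then $Z$ is levelwise connected and $X\simeq\Omega^n\Sigma^nZ$ by the approximation theorem \cite{maygeo}.
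\end{proof}

Section~\ref{S:bounded} shows that $\Tot$ commutes with extended powers when only finitely many columns are nonzero. This takes the place of the comodule argument in \cite{h2}. Section~\ref{S:conv} proves Theorem~\ref{T:algconv}, which gives the inclusion $G^q\subset F^q$ in Theorem~\ref{T:free}.

The main work is the reverse inclusion. For $n=\infty$ we calculate in weight $p$, pass to all weights through Sylow subgroups, and check that the Cartan and Adem relations never lower $v$ (section~\ref{S:infty}). For finite $n$, a natural Hilton--Milnor splitting reduces the problem to one variable, which we compare with $n=\infty$. At odd primes this comparison kills the self-bracket $[x,x]$, and we recover that class by a Hopf invariant (section~\ref{S:finite}). The splitting is proved in section~\ref{S:HM}.

\section{Bounded Cosimplicial Complexes}\label{S:bounded}

Call $Z$ \emph{$b$-bounded} if $N^qZ\simeq0$ for $q>b$, and \emph{bounded} if this holds for some $b$. The filtration of $\Tot Z$ is then finite.

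\begin{lem}\label{L:bounded}
The $b$-bounded cosimplicial complexes are closed under colimits, and $\Tot$ preserves these colimits. If $Z$ and $Z'$ are bounded, then so are $Z\ten Z'$ and $D_\ell Z$, and
\[ \Tot Z\ten\Tot Z'\simeq\Tot(Z\ten Z'),\qquad D_\ell\Tot Z\simeq\Tot D_\ell Z. \]
The same holds with $D_\ell Z$ replaced by $(Z^{\ten\ell})_{h\Gamma}$ for $\Gamma\subset\Sigma_\ell$.
\end{lem}
\begin{proof}
The functors $N^q$ and $\Tot_b$ can be computed as finite limits. They therefore commute with colimits and with tensoring by a fixed complex. This proves the first assertion.

If $Z$ is $b$-bounded and $Z'$ is $b'$-bounded, then $Z\ten Z'$ is $(b+b')$-bounded. This can be checked on levelwise homology, where it is dual to the fact that $\Delta^b\times\Delta^{b'}$ has dimension $b+b'$. Next, $\Tot Z\ten\Tot Z'$ is the limit of the $Z^q\ten Z'^{q'}$ over $\Delta\times\Delta$, and the diagonal $\Delta\to\Delta\times\Delta$ is coinitial. This gives the first equivalence.

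Since $\Tot$ is lax symmetric monoidal, the equivalence $(\Tot Z)^{\ten\ell}\simeq\Tot(Z^{\ten\ell})$ is $\Sigma_\ell$-equivariant. The remaining claims follow by taking colimits.
\end{proof}

Each $D_\ell Y$ is a retract of $\PP(Y)$. So for bounded $Y$ we have an isomorphism of filtered vector spaces
\[ W(Y)=\bigoplus_\ell H_*\Tot D_\ell Y, \]
and $W(Y)$ is a subalgebra of $H_*\Tot\PP(Y)$.

\begin{lem}\label{L:split}
A bounded $Z$ has a retract $Z_0=\bigoplus_\alpha U(d_\alpha,s_\alpha)$ with $\Tot Z_0\simeq\Tot Z$. The inclusion induces filtered isomorphisms on $W(-)$ and on $H_*\Tot((-)^{\ten p})_{hC_p}$. For bounded $Z$ and $Z'$, the K\"unneth map
\[ H_*\Tot Z\ten H_*\Tot Z'\to H_*\Tot(Z\ten Z') \]
is an isomorphism of filtered vector spaces.
\end{lem}
\begin{proof}
The stable Dold--Kan correspondence \cite[1.2.4.1]{ha} identifies $b$-bounded objects with sequences of complexes $F^b\to\dots\to F^0$. Over a field, such a sequence is a sum of sequences which equal some $\Sigma^d\F$ on an interval and vanish elsewhere. The summands whose interval contains $0$ are the $U(d,s)$. The others have $\Tot=F^0=0$. Let $Z_0$ be the sum of those of the first kind.

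The induced maps in the statement are bijective by Lemma~\ref{L:bounded}. They have filtered left inverses, so they are filtered isomorphisms. The same reasoning reduces the K\"unneth assertion to $\Sigma^tK_s\ten\Sigma^{t'}K_{s'}$. By the Eilenberg--Zilber theorem, its $E^2$ page is one-dimensional and lies in column $s+s'$.
\end{proof}

\begin{lem}\label{L:cyclic}
Let $Z$ be bounded. Then $F^qH_*\Tot(Z^{\ten p})_{hC_p}$ is spanned by classes of the following two kinds, where the $z$'s lie in $H_*\Tot Z$:
\begin{align*}
&e_i\ten z^{\ten p}&&\text{with } z\in F^a,\ f_i(a)\ge q,\\
&e_0\ten z_1\ten\dots\ten z_p&&\text{with } z_j\in F^{a_j},\ a_1+\dots+a_p\ge q.
\end{align*}
For $Z=U(d,s)$, the class $e_i\ten u^{\ten p}$ has filtration exactly $f_i(s)$.
\end{lem}
\begin{proof}
First let $Z=U(d,s)\simeq\Sigma^tK_s$. The space $N^q(K_s^{\ten p})$ has a basis indexed by the $p$-tuples of ordered surjections $[q]\to[s]$ which are jointly injective. Such tuples exist only for $s\le q\le ps$. A constant tuple is jointly injective only if $q=s$, so $C_p$ acts freely on the basis for $q>s$.

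It follows that the $E^1$ page of $(Z^{\ten p})_{hC_p}$ is supported in column $s$, in rows at least $pt$, and in row $pt$, in columns $s$ through $ps$. This region has exactly one position of total degree $pd+i$, and that position is in column $f_i(s)$. By Lemma~\ref{L:bounded}, the homology of the totalization in degree $pd+i$ has basis $e_i\ten u^{\ten p}$. This proves the last assertion.

In general, Lemma~\ref{L:split} lets us assume that $Z$ is a sum of universal examples $U_\alpha$. Then $(Z^{\ten p})_{hC_p}$ is the sum of the $(U_\alpha^{\ten p})_{hC_p}$ and of one product $U_{\alpha_1}\ten\dots\ten U_{\alpha_p}$ for each free orbit of $p$-tuples. We have just treated the former summands, and the K\"unneth isomorphism treats the latter.
\end{proof}

\section{Proof of Theorem~\ref{T:algconv}}\label{S:conv}

\subsection{Leading terms}

We prove (a). Let $\tilde x\in H_dF^sA$ lift $x$, with leading term $a$, and put $t=d+s$.

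Suppose first that $Q_i$ is vertical. The tower $\Tot_qA$ can be formed in nonunital $E_n$-algebras. Hence
\[ \Tot A\leftarrow F^sA\to\Omega^sN^sA\qquad\text{and}\qquad N^sA\to A^s \]
are maps of such algebras. Thus $Q_i\tilde x$ lifts $Q_ix$ to $F^sA$. Applying (O2) $s$ times shows that its image in $E^1$ is $(-1)^{\epsilon s}Q_{i-(p-1)s}$ applied to the image of $\tilde x$. So its leading term is $Q_ia$.

Now let $Q_i$ be horizontal, so that $v=ps-i$. The class $\tilde x$ gives a map from $U=U(d,s)$ to $A$, which extends to $\PP(U)$. By naturality we may assume that $A=\PP(U)$ and $x=u$. Both $Q_iu$ and $P_i\bar u$ belong to the summand $D_pU$.

This summand is levelwise $pt$-connective. In total degree $pd+i$, its $E^1$ page therefore vanishes in columns less than $pt-(pd+i)=v$. So $Q_iu$ lifts to $F^vD_pU$. Let $b\in E^2_{v,pt}(D_pU)$ be the leading term of a lift.

Let $B$ be the levelwise free graded commutative algebra on $\Sigma^tK_s$, and consider the algebra map $\PP(U)\to B$. Since $E_n(p)$ is connected, this map identifies $H_{pt}D_pU$ with the weight $p$ part of $B$. It is therefore injective on $E^2_{v,pt}(D_pU)$. As $B=H_*B$, the image of $b$ is $P_i\bar u$ by the definition of $P_i$. Hence $b=P_i\bar u$.

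The product and the bracket come from maps $\Sigma^cA\ten A\to A$, with $c=0$ and $c=n-1$. Compose with the map from $\Sigma^cU(d,s)\ten U(d',s')$ given by the two lifts. This object is concentrated in one row, so it is equivalent to its levelwise homology. Its $E^2$ page lies in column $s+s'$. Thus the product of the two generators has filtration $s+s'$, and its leading term is the product of $\bar u$ and $\bar u'$ defined in section~\ref{S:sso}. Naturality completes the proof of (a).

\subsection{Cycles and boundaries}

We prove (b). Let $Y$ be the cofibre of $U(d-1,s)\to U(d-1,s+r)$. Maps $Y\to A$ correspond to elements of $H_d(F^sA/F^{s+r}A)$. So each $a\in\ZZ^r_{s,t}$ is the image of the generator $\bar u\in E^2_{s,t}(Y)$, and it is enough to show that $Q_i\bar u\in\ZZ^r(D_pY)$.

The fibre of $Y\to U(d,s)$ is $\Sigma^{t+r-1}K_{s+r}$. It vanishes in cosimplicial degrees less than $s+r$ and is levelwise $(t+r-1)$-connective. Hence $D_pY\to D_pU(d,s)$ is an isomorphism on $E^1$ in two regions: columns less than $s+r$, and rows less than $pt+r-1$. Each region is closed under lowering the row or the column. By induction on the page, the map is therefore injective in these regions on every page.

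The differentials of length less than $r$ on $Q_i\bar u$ land in the first region if $Q_i$ is vertical, and in the second if it is horizontal. By (a), their images in the spectral sequence of $D_pU(d,s)$ vanish. Thus $Q_i\bar u\in\ZZ^r$.

Next let $a\in\BB^{r+1}_{s,t}$, where we may assume $2\le r\le s$. Then $a$ is the leading term of a class in $H_dF^sA$ which vanishes in $H_dF^{s-r}A$. The corresponding map $U(d,s)\to A$ factors through the cofibre $Y'$ of $U(d,s-r)\to U(d,s)$. This $Y'$ is bounded and $\Tot Y'\simeq0$, so $\Tot D_pY'\simeq0$ by Lemma~\ref{L:bounded}. The permanent cycle $Q_i\bar u$ is therefore a boundary in the spectral sequence of $D_pY'$.

That spectral sequence vanishes in columns less than $s-r$ and in rows less than $p(t-r+1)$. So a differential hitting $Q_i\bar u$ has length at most $r+v-s$. In the horizontal case its length is also at most $p(r-1)+1$; in the vertical case this follows from the first bound. This is the assertion about $\BB^{r+1}$.

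Finally, $Q_i$ is linear except possibly in column $0$, where there are no boundaries. So it passes to $E^\infty$. The product and the bracket pass to every page because the Alexander--Whitney map is a filtered pairing. \qed

\begin{rem}
Let $p=2$ and $n=\infty$. The operation $Q^{d+i}$ of \cite{h2} is defined using the unique nonzero class of total degree $2d+i$ in $E^\infty(D_2U(d,s))$. By Lemma~\ref{L:cyclic} and part (a), that class is $Q_i\bar u$. Theorem~\ref{T:conv} therefore contains the convergence theorem of \cite{h2}. The external form of that theorem is obtained by applying ours to a free $E_\infty$-space.
\end{rem}

\section{The Case $n=\infty$}\label{S:infty}

In this section $n=\infty$, and $Y$ and $G^q$ are as in Theorem~\ref{T:free}.

\begin{lem}\label{L:straighten}
We have $G^q\cdot G^{q'}\subset G^{q+q'}$ and $Q_iG^q\subset G^{f_i(q)}$.
\end{lem}
\begin{proof}
The first inclusion is clear. For the second, use \eqref{E:v} to define $v$ on all formal expressions built from the $x_\alpha$ by products and operations. We show that every expression can be rewritten as a combination of Cohen monomials without lowering $v$. The functions $f_i$ are increasing, so it suffices to check each rewriting rule on the subexpression to which it applies.

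If $a+b=i$, then $f_i(q+q')\le f_a(q)+f_b(q')$. So the Cartan formula does not lower $v$. Together with linearity, it reduces us to products of expressions $Q_{i_1}\cdots Q_{i_c}x_\alpha$.

We claim that for $i>j$ the Adem relation writes $Q_iQ_jy$ as a combination of terms $Q_{i'}Q_{j'}y$ with
\begin{equation}\label{E:adem} i'+pj'=i+pj,\qquad i'\le j. \end{equation}
The equality holds by degree. For the inequality we use the relations in the form \cite[Theorem 4.7]{may}.

For $p=2$, write $Q_iQ_j=Q^aQ^b$. The condition $i>j$ means $a>2b$. The relation involves terms $Q^{a+b-c}Q^c$ with $2c\ge a$, and $i'-j=a-2c\le0$.

For odd $p$, write $Q_iQ_j=\beta^\epsilon Q^a\beta^\delta Q^b$. The condition $i>j$ means $a>pb-\delta$. The relation involves terms $\beta^{\epsilon'}Q^{a+b-c}\beta^{\delta'}Q^c$ with $\epsilon'+\delta'=\epsilon+\delta$ and $pc\ge a+\delta'$. Hence
\[ i'-j=(2a-2pc+\delta')(p-1)-\epsilon'+\delta\le\delta-\delta'-\epsilon'\le0. \]
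This proves the claim.

From $i>j$ and \eqref{E:adem} we obtain
\begin{align*}
f_if_j(q)&=\max(q,\ pq-j,\ p^2q-pj-i)\\
&\le\max(q,\ pq-i',\ p^2q-pj'-i')\le f_{i'}f_{j'}(q).
\end{align*}
So the Adem relations do not lower $v$. Each use of one lowers $(i_1,\dots,i_c)$ lexicographically, and terms with a negative index vanish. The process therefore ends with nondecreasing sequences. Finally, replace each initial $Q_0$ by a $p$th power. This preserves $v$ because $f_0(q)=pq$.
\end{proof}

\begin{prop}\label{P:infty}
Theorem~\ref{T:free} holds for $n=\infty$.
\end{prop}
\begin{proof}
Theorem~\ref{T:algconv} gives $G^q\subset F^q$. For the converse we use Sylow subgroups, as in the classical calculation of Dyer and Lashof \cite{dl}.

Call a map $Z\to\PP(Y)$ \emph{good} if $Z$ is bounded and the map carries $F^qH_*\Tot Z$ into $G^q$ for every $q$. The unit and the inclusion of $Y$ are good. If the maps from $Z$ and $Z'$ are good, then so is their product $Z\ten Z'\to\PP(Y)$, by Lemmas~\ref{L:split} and~\ref{L:straighten}. So is
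\[ (Z^{\ten p})_{hC_p}\to(\PP(Y)^{\ten p})_{hC_p}\to\PP(Y), \]
by (O3) and Lemmas~\ref{L:cyclic} and~\ref{L:straighten}.

A Sylow $p$-subgroup $\Gamma\subset\Sigma_\ell$ is a product of iterated wreath powers of $C_p$. It follows that
\[ (Y^{\ten\ell})_{h\Gamma}\to D_\ell Y\subset\PP(Y) \]
is good. The index of $\Gamma$ is prime to $p$, so the transfer gives the first arrow a section as a map of cosimplicial complexes. That arrow is therefore surjective on $F^qH_*\Tot$. Hence $F^qH_*\Tot D_\ell Y\subset G^q$ for every $\ell$.
\end{proof}

\section{Completion of the Proof of Theorem~\ref{T:free}}\label{S:finite}

Now let $n$ be finite. Again Theorem~\ref{T:algconv} gives $G^q\subset F^q$. We write $W_n$ or $W_\infty$ to indicate the operad, and name a sum of universal examples by its generators.

\subsection{Reduction to one variable}

Let $Y_1,\dots,Y_k$ be complexes, with sum $Y$. For a basic product $w\in\HH$ whose letters are $x_{\alpha_1},\dots,x_{\alpha_\ell}$, put
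\[ Y_w=\Sigma^{(n-1)(\ell-1)}Y_{\alpha_1}\ten\dots\ten Y_{\alpha_\ell}. \]
A cycle in $S_*E_n(\ell)$ representing the bracket $w$ gives a natural map $Y_w\to\PP(Y)$. This extends to an algebra map $\PP(Y_w)\to\PP(Y)$. We multiply these maps in the order of $\HH$. Only finitely many $w$ contribute to each weight.

\begin{prop}\label{P:HM}
The resulting map $\bigotimes_{w\in\HH}\PP(Y_w)\to\PP(Y)$ is a natural, weight-preserving equivalence.
\end{prop}

The proof is in section~\ref{S:HM}. Apply the proposition levelwise to $Y_\alpha=U(d_\alpha,s_\alpha)$. By Lemma~\ref{L:split}, the homology of $\Tot Y_w$ is spanned by one class, of degree $|w|$ and filtration exactly $v(w)$. The same lemma lets us replace $Y_w$ by $U(|w|,v(w))$. We obtain an isomorphism of filtered algebras
\begin{equation}\label{E:HM}
W_n(x_1,\dots,x_k)\cong\bigotimes_{w\in\HH}W_n(w),
\end{equation}
in which the inclusion of each factor commutes with all operations.

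Up to sign, the Cohen monomials on the left are exactly the products of Cohen monomials of the factors, and the values of $v$ agree. It therefore suffices to prove Theorem~\ref{T:free} for $k=1$.

\subsection{One variable}

Let $Y=U(d,s)$, with generator $x$. We construct a filtered map $g$ from $W_n(x)$ to one of the algebras of Proposition~\ref{P:infty}. It will send distinct Cohen monomials to nonzero multiples of distinct Cohen monomials, preserving $v$. This is enough. Indeed, if $\theta\in F^q$ then $g(\theta)\in F^q=G^q$, so every monomial of $\theta$ has $v\ge q$.

If $p=2$ or $d+n-1$ is even, then $\Lambda=\{x\}$. The natural map $W_n(x)\to W_\infty(x)$ has the required properties by (O1) and (O4).

Suppose that $p$ and $d+n-1$ are both odd. Then $\Lambda=\{x,y\}$ with $y=[x,x]$. We use an analogue of the Hilton--Hopf invariant. The diagonal $Y\to Y\oplus Y$ gives a filtered map
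\[ \psi:W_n(x)\to W_n(x_1,x_2),\qquad \psi(x)=x_1+x_2. \]
Put $z=[x_1,x_2]$, so that $|z|=|y|$ and $v(z)=2s=v(y)$. Using \eqref{E:HM}, define
\[ \rho:W_n(x_1,x_2)\cong\bigotimes_wW_n(w)\to W_\infty(x_1)\ten W_\infty(z)=W_\infty(x_1,z). \]
On the factors $w=x_1$ and $w=z$ it is the natural map $W_n\to W_\infty$. On every other factor it is the augmentation. Then $g=\rho\psi$ is a filtered algebra map, and we compute it on the generators.

The operation $\xi$ is not defined on $x$, so the generators built on $x$ are the $Q_Jx$ of (O4). Since $Q_J$ is linear,
\[ g(Q_Jx)=\rho(Q_Jx_1+Q_Jx_2)=Q_Jx_1. \]

The remaining generators are the $Q_J\xi^ry$. Put $y_j=[x_j,x_j]$. In the present parity the bracket of $x_1$ and $x_2$ is symmetric, so $\psi(y)=y_1+2z+y_2$. Let $M\subset W_n(x_1,x_2)$ be spanned by the classes $\xi^a\lambda$ for which $\lambda\in\Lambda$ has length at least $3$.

By (O1), a bracket of two elements of the restricted Lie algebra on $x_1,x_2$ lies in the span of $\Lambda$. If its weight is at least $3$, it thus lies in $M$. The formula for $\xi$ of a sum now shows that $\xi M\subset M$ and, by induction on $r$, that
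\[ \psi(\xi^ry)\equiv\xi^ry_1+2\,\xi^rz+\xi^ry_2\pmod M. \]

Since $|z|+n-1$ is even, $[z,z]$ is not in $\Lambda$. So each $\lambda\in\Lambda$ of length at least $3$ belongs to a factor $W_n(w)$ with $w\ne x_1,z$. Hence $\rho(Q_JM)=0$. The class $Q_J\xi^ry_2$ is killed by the augmentation of $W_n(x_2)$. The class $Q_J\xi^ry_1$ is killed because brackets vanish in $W_\infty(x_1)$. Therefore
\[ g(Q_J\xi^ry)=2\,Q_JQ_\tau^{\,r}z. \]

Thus $g$ sends the generators of $W_n(x)$ to unit multiples of distinct generators of $W_\infty(x_1,z)$, and it preserves $v$. This completes the proof of Theorem~\ref{T:free}. \qed

\section{Proof of Proposition~\ref{P:HM}}\label{S:HM}

The proposition is a chain level form of the Hilton--Milnor theorem, from which we deduce it. Naturality and the assertion about weights hold by construction.

Put $V_w=H_*Y_w$ and $V=H_*Y$. Since $n\ge2$, the algebra $H_*\PP(Y)$ is graded commutative, so our map induces an algebra map in homology. On each factor it commutes with the bracket and the $Q_i$. By (O4) and the linearity of the $Q_J$, it is enough to show that
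\begin{equation}\label{E:lie} \bigoplus_{w\in\HH}R(V_w)\to R(V) \end{equation}
is an isomorphism.

Shift all degrees by $n-1$. Then $R(V)$ is the space of primitives in the tensor algebra $T(V)$, with $V$ primitive \cite[\S6]{mm}. The assertion depends only on the parities of the degrees. We may therefore suppose that the shifted $H_*Y_\alpha$ is the reduced homology of a wedge $X_\alpha$ of spheres of positive dimension.

The Hilton--Milnor theorem \cite[XI.6]{whitehead} says that iterated Samelson products give a weak equivalence
\[ \prod_{w\in\HH}\Omega\Sigma X_w\to\Omega\Sigma(X_1\vee\dots\vee X_k), \]
where $X_w$ is the smash product of the $X_\alpha$ prescribed by the letters of $w$. In homology, Samelson products of spherical classes become graded commutators. So the ordered product $\bigotimes_wT(V_w)\to T(V)$ is an isomorphism of coalgebras. On primitives it is \eqref{E:lie}. \qed

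\section{Other Homology Theories}\label{S:other}

In weight $p$ the method also gives the optimal filtration with general coefficients. We do not have a corresponding formula in higher weights.

Let $h$ be a $p$-local $E_\infty$ ring spectrum, and work with $p$-local spectra. The extended power $L=((S^d)^{\wedge p})_{h\Sigma_p}$ is a Thom spectrum over $B\Sigma_p$. Let $L^{(i)}$ be its restriction to the $i$-skeleton. A class $\theta\in h_*L$ acts on $\pi_d$ of every $E_\infty$ $h$-algebra. For $\theta\ne0$, let $i(\theta)$ be the least $i$ such that $\theta$ comes from $h_*L^{(i)}$.

\begin{thm}
If $A$ is a cosimplicial $E_\infty$ $h$-algebra and $x\in F^s\pi_d\Tot A$, then
\[ \theta(x)\in F^{\max(s,\,ps-i(\theta))}. \]
For every $\theta\neq0$ this estimate is best possible.
\end{thm}
\begin{proof}
Let $U=\Sigma^d\Sigma^\infty(\Delta^\bullet/\sk_{s-1}\Delta^\bullet)$, which is levelwise a wedge of spheres of dimension $t=d+s$. Put $P=(U^{\wedge p})_{h\Sigma_p}$. The proof of Lemma~\ref{L:bounded} applies, with boundedness checked on integral homology. It gives $\Tot P\simeq L$ and $\Tot(h\wedge P)\simeq h\wedge L$.

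The class $x$ is represented by a map $U\to A$. The free algebra on $h\wedge U$ has $h\wedge P$ as its weight $p$ summand. So both assertions follow once we show that $\theta\in\pi_*\Tot(h\wedge P)$ has filtration exactly $\max(s,ps-i(\theta))$. Its filtration is at least $s$, since $N^qP\simeq0$ for $q<s$.

Let $q>s$. The tuples in the proof of Lemma~\ref{L:cyclic} are then nonconstant, so their stabilizers in $\Sigma_p$ have order prime to $p$. Hence $N^qP$ is a wedge of spheres of dimension $pt$. It follows that $F^qP$ is built from cells of dimension at most $pt-q$. Every $N^jP$ is $pt$-connective, so the cofibre $\Tot_{q-1}P$ of $F^qP\to L$ is $(pt-q+1)$-connective.

The spectrum $L^{(ps-q)}$ and the cofibre of $L^{(ps-q)}\to L$ have the same two properties. The two maps to $L$ therefore factor through each other, and they have the same image in $h_*L$. Thus, for $q>s$, we have $\theta\in F^q$ if and only if $i(\theta)\le ps-q$.
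\end{proof}

\end{document}
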